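\documentclass[12pt,reqno]{amsart}
\usepackage{mathptmx,amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\,\frac{\mathrm{d}t}{t}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[An endpoint estimate for paraproducts]{A short proof of an endpoint
estimate for bilinear paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B35; Secondary 42B15, 42B25}
\keywords{Bilinear paraproducts, BMO-type spaces, admissible weights}

\begin{abstract}
We give a short proof of the theorem of Rodr\'iguez-L\'opez and Staubach that
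bilinear paraproducts map $\BMO\times X_w$ into $\BMO_{\sigma_w}$ for every
admissible weight $w$. The proof rests on a single mean oscillation estimate,
obtained from Plancherel's theorem and the John--Nirenberg inequality. The
variable coefficient version follows as well, with no integrability assumption
on the weight.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the behaviour on spaces of $\BMO$ type of the
paraproducts
\begin{equation}\label{eq:Pi}
 \Pi(f,g)(x)=\int_0^\infty Q_tf(x)\,P_tg(x)\,m(t)\dt
\end{equation}
and
\begin{equation}\label{eq:varPi}
 \widetilde\Pi(f,g)(x)=\int_0^1 Q_tf(x)\,P_tg(x)\,m(t,x)\dt,
\end{equation}
where $Q_t$ and $P_t$ localise the frequency to an annulus and to a ball of
size $1/t$. For bounded inputs, $\BMO$ estimates are part of the multilinear
Calder\'on--Zygmund theory of L.~Grafakos and R.~Torres \cite{GT}.
S.~Rodr\'iguez-L\'opez and W.~Staubach \cite[Theorem 5.2]{RS} allowed both
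inputs to be unbounded, and proved that
\begin{equation}\label{eq:main}
 \norm{\Pi(f,g)}_{\BMO_{\sigma_w}}\lesssim\norm{f}_{\BMO}\norm{g}_{X_w}.
\end{equation}
Here $X_w$ consists of the $\BMO$ functions with
$\norm{P_tg}_{L^\infty}\lesssim w(t)$, and $\BMO_{\sigma_w}$ is the preimage of
$\BMO$ under a Fourier multiplier $I$ whose symbol is comparable to
$1/w(1/|\xi|)$. The weight $w(t)=1+\log_+(1/t)$ gives the local space
$X_w=\bmo$.

The proof in \cite{RS} pairs $\Pi(f,g)$ with $Ih$, where $h$ is in the Hardy
space $H^1$. It draws on $H^1$--$\BMO$ duality, the Carleson embedding theorem
with the maximal characterisation of $H^1$, the H\"ormander--Mikhlin theorem on
$H^1$, a Carleson measure theorem for non-convolution operators, and a pairing
inequality from \cite[Proposition 4.11]{RRS}. In later work, S.~Arias and
S.~Rodr\'iguez-L\'opez treated inputs in $L^p$ and $H^1$ \cite{AR1}, quoting
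\eqref{eq:main} from \cite{RS}, and inputs in Triebel--Lizorkin spaces of
positive smoothness \cite{AR2}. We know of no second proof of \eqref{eq:main}
in the literature.

Our proof (Theorem \ref{thm:main}) uses none of the five tools just listed.
We measure the mean oscillation on a ball directly, by testing against a bounded
function. This produces an integral of three bounded factors. When two of them
have cancellation, the Cauchy--Schwarz inequality gives the required bound
(Proposition \ref{prop:key}). The obstacle to treating $I\Pi(f,g)$ in this way is
that $I$ need not preserve bounded functions. We avoid it by applying $I$ only
to functions with spectrum in an annulus, on which it is a convolution with a
Schwartz kernel. The part of $\Pi(f,g)$ that is not made of such functions is
first shown to be in $\BMO$, with no weight present. Calder\'on's formula then
expands it into annular pieces, and the same estimate applies again.

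The individual ingredients have classical sources. The separation of a paraproduct into
an annular part and a diagonal part goes back to R.~Coifman and Y.~Meyer
\cite{CM}. It is used in \cite{RS}, as is the device of moving the factor $w(t)$
from $P_tg$ to the kernel of $I$. Lemma \ref{lem:FS} is the Carleson measure
estimate of C.~Fefferman and E.~M.~Stein \cite{FS}. The two cases of Proposition
\ref{prop:key} are versions of the passage from tent spaces to $\BMO$ in
\cite{CMS}, and of the fact that the balayage of a Carleson measure is in $\BMO$
(see \cite{C} and \cite[Chapter VI]{Ga}). Our contribution is the reduction of
\eqref{eq:main} to this one elementary estimate, which we prove in full.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:weights}
defines the weights and the spaces. Section \ref{sec:local} contains the
estimate for localisation operators. In Section \ref{sec:para} we prove
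\eqref{eq:main} and then its analogue for \eqref{eq:varPi}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$.
Constants may depend on $n$, on the weight, and on the fixed kernels and their
bounds. On a Greek letter the subscript $t$ denotes dilation,
$\eta_t(x)=t^{-n}\eta(x/t)$. On a Latin letter it is only an index, and families
so indexed are jointly measurable in $(t,x)$. The spectrum of a distribution is
the support of its Fourier transform.

Let $b_B$ be the mean of $b$ over a ball $B\subset\R^n$, and put
$\norm{b}_{\BMO}=\sup_B|B|^{-1}\int_B|b-b_B|$. The John--Nirenberg inequality
\cite{JN} gives $\int_B|b-b_B|^2\lesssim|B|\norm{b}_{\BMO}^2$. We apply it to the
dilates $2^kB$ of $B=B(x_0,r)$, use $|b_{2^kB}-b_B|\lesssim k\norm{b}_{\BMO}$ and
sum over $k\ge0$. The result is
\begin{equation}\label{eq:JN}
 \int_{\R^n}\frac{|b(x)-b_B|^p}{(1+|x-x_0|/r)^{n+1}}\dd x
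 \lesssim |B|\norm{b}_{\BMO}^p,\qquad p=1,2.
\end{equation}

Let $Z$ be the space of Schwartz functions whose Fourier transforms vanish to
infinite order at the origin. Its dual $Z'$ is the space of tempered
distributions modulo polynomials. An element of $Z'$ has, up to additive
constants, at most one representative in $\BMO$, and its $\BMO$ norm means the
norm of that representative. As in \cite{RS}, we work in $Z'$. We say that
$\int_0^\infty u_t\dd t/t$ \emph{converges} to $u\in Z'$ if
$\langle u,h\rangle=\int_0^\infty\langle u_t,h\rangle\dd t/t$ for every $h\in Z$,
with an absolutely convergent integral.

If $\widehat\theta\in C_c^\infty(\R^n\setminus\{0\})$ is real and radial, with
$\int_0^\infty\widehat\theta(t\xi)^2\dd t/t=1$ for $\xi\ne0$, then we have
Calder\'on's formula
\begin{equation}\label{eq:Calderon}
 b=\int_0^\infty\theta_t*\theta_t*b\dt,\qquad b\in Z'.
\end{equation}
It is the transpose of the same identity for $h\in Z$, where the integral
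converges absolutely in every Schwartz seminorm.

\section{Admissible weights and the associated spaces}\label{sec:weights}

\begin{defn}
A measurable function $w\colon(0,\infty)\to[1,\infty)$ is \emph{admissible} if,
for each compact $J\subset(0,\infty)$, one has $w(st)\approx w(t)$ uniformly in
$s\in J$ and $t>0$.
\end{defn}

These are conditions (A1), (A2) and (A4) of \cite{RS}. The growth condition (A3)
imposed there will not be needed. Iterating $w(2t)\approx w(t)$ shows that
$w(t)\lesssim(t+1/t)^N$ for some $N$.

Fix $\rho$ with $\widehat\rho\in C_c^\infty(\R^n\setminus\{0\})$ and
$\int_0^\infty|\widehat\rho(s\xi)|^2\dd s/s\approx1$ for $\xi\neq0$, and set
\[
 \sigma_w(\xi)=\Big(\int_0^\infty|\widehat\rho(s\xi)|^2\,w(s)^2\,
 \frac{\mathrm{d}s}{s}\Big)^{1/2}.
\]

\begin{lem}\label{lem:symbol}
On each compact subset of $\R^n\setminus\{0\}$, the functions
$\xi\mapsto\sigma_w(\xi/t)/w(t)$ and their reciprocals are bounded, together
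with their derivatives of any given order, uniformly in $t>0$.
\end{lem}

\begin{proof}
A change of variables gives
\[
 \Big(\frac{\sigma_w(\xi/t)}{w(t)}\Big)^2
 =\int_0^\infty|\widehat\rho(s\xi)|^2\Big(\frac{w(st)}{w(t)}\Big)^2
 \frac{\mathrm{d}s}{s}.
\]
For $\xi$ in the compact set, only $s$ in a fixed compact subset of $(0,\infty)$
contributes, and there $w(st)/w(t)\approx1$. So the right side is $\approx1$ and
has bounded derivatives, uniformly in $t$. The same is then true of its powers
$\pm1/2$.
\end{proof}

Taking $t=1/|\xi|$, we see that $\sigma_w^{\pm1}$ and their derivatives are
bounded by powers of $|\xi|+1/|\xi|$. Hence the Fourier multiplier $I$ with
symbol $1/\sigma_w$ is an automorphism of $Z$ and of $Z'$. In particular, $I$ and
$I^{-1}$ preserve convergence of integrals and commute with them.

\begin{defn}
Let $\phi$ be a Schwartz function with compact spectrum and $\int\phi\neq0$, and
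let $P_tg=\phi_t*g$. The spaces $\BMO_{\sigma_w}$ and $X_w$ consist of the
distributions $u$ and the functions $g$, respectively, for which
\[
 \norm{u}_{\BMO_{\sigma_w}}=\norm{Iu}_{\BMO},\qquad
 \norm{g}_{X_w}=\norm{g}_{\BMO}+\sup_{t>0}\frac{\norm{P_tg}_{L^\infty}}{w(t)}
\]
are finite.
\end{defn}

\section{An estimate for localisation operators}\label{sec:local}

We call $K=(K_t)_{t>0}$ a \emph{kernel family} if each $K_t$ is smooth and
\[
 |K_t(x)|+t|\nabla K_t(x)|\lesssim t^{-n}(1+|x|/t)^{-n-2}.
\]
It is \emph{cancellative} if $\int K_t=0$ for all $t$. The dilates of a Schwartz
function form a kernel family. For a family of functions $F=(F_t)_{t>0}$ we put
\[
 [F]=\sup_{t,x}|F_t(x)|
 +\sup_{B=B(x_0,r)}\Big(\frac1{|B|}\int_0^{r}\!\!\int_B|F_t(x)|^2\dd x\dt\Big)^{1/2}.
\]

\begin{lem}\label{lem:FS}
If $K$ is a cancellative kernel family and $b\in\BMO$, then
$[K_t*b]\lesssim\norm{b}_{\BMO}$.
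\end{lem}

\begin{proof}
Let $\norm{b}_{\BMO}\le1$. Since $K_t$ annihilates constants, \eqref{eq:JN} for
the ball $B(x,t)$ gives $|K_t*b(x)|\lesssim1$. Now fix $B=B(x_0,r)$ and write
$b-b_{2B}=b_1+b_2$, with $b_1$ supported in $2B$ and $b_2$ in its complement. We
have $|\widehat{K_t}(\xi)|\lesssim\min(|t\xi|,|t\xi|^{-1})$, because $\int K_t=0$,
$\int|x||K_t|\lesssim t$ and $\int|\nabla K_t|\lesssim1/t$. By Plancherel's
theorem and \eqref{eq:JN},
\[
 \int_0^\infty\!\!\int_{\R^n}|K_t*b_1|^2\dd x\dt\lesssim\norm{b_1}_{L^2}^2\lesssim|B|.
\]
For $x\in B$, \eqref{eq:JN} also gives
$|K_t*b_2(x)|\lesssim t\int|b_2(y)|\,|y-x_0|^{-n-1}\dd y\lesssim t/r$, and
$\int_0^r(t/r)^2\dd t/t=1/2$.
\end{proof}

Since $w\ge1$, the lemma shows in passing that different choices of $\phi$ give
equivalent norms on $X_w$.

\section{Boundedness of the paraproducts}\label{sec:para}

\subsection{Constant coefficients}

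Let $Q_tf=\psi_t*f$, where $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$, and
let $m$ be a bounded measurable function on $(0,\infty)$.

\begin{thm}\label{thm:main}
Let $w$ be an admissible weight, $f\in\BMO$ and $g\in X_w$. Then the integral
\eqref{eq:Pi} converges, and
\[
 \norm{\Pi(f,g)}_{\BMO_{\sigma_w}}\lesssim
 \norm{m}_{L^\infty}\norm{f}_{\BMO}\norm{g}_{X_w}.
\]
\end{thm}

The theorem will follow from three applications of the next estimate, two of
them through its corollary.

\begin{prop}\label{prop:key}
Let $K$ be a kernel family, let $[F]\le1$, and suppose that either
\begin{enumerate}
 \item[\rm(i)] $K$ is cancellative and $|G_t(x)|\le1$, or
 \item[\rm(ii)] $[G]\le1$.
\end{enumerate}
Then $U=\int_0^\infty K_t*(F_tG_t)\dd t/t$ converges, and
$\norm{U}_{\BMO}\lesssim1$.
\end{prop}

\begin{proof}
Suppose first that $F_t=0$ for $t$ outside a compact subset of $(0,\infty)$, so
that $U$ is a bounded function. Fix $B=B(x_0,r)$. Choose $s$ with $|s|=1$ and
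$s\,(U-U_B)=|U-U_B|$, and put $a=(s-s_B)\mathbf 1_B$. Then $|a|\le2$,
$\int a=0$, and
\begin{equation}\label{eq:tri}
 \int_B|U-U_B|=\int aU=\int_0^\infty\!\!\int_{\R^n}F_t\,G_t\,A_t\dd y\dt,
\end{equation}
where $A_t(y)=\int K_t(x-y)a(x)\dd x$. Let $T=2B\times(0,2r)$.

Outside $T$ we use only $|F_tG_t|\le1$. The decay of $K_t$ for $t<2r$, and the
condition $\int a=0$ for $t\ge2r$, give respectively
\begin{gather*}
 \int_{\R^n\setminus2B}|A_t|\le\norm{a}_{L^1}\int_{|z|\ge r}|K_t(z)|\dd z
 \lesssim\frac tr\,|B|,\\
 \int_{\R^n}|A_t|\le r\norm{a}_{L^1}\norm{\nabla K_t}_{L^1}\lesssim\frac rt\,|B|.
\end{gather*}
So the complement of $T$ contributes $O(|B|)$ to \eqref{eq:tri}.

On $T$, all three factors in \eqref{eq:tri} are $O(1)$, and two of them have norm
$O(|B|^{1/2})$ in $L^2(T,\mathrm{d}y\,\mathrm{d}t/t)$. One of these is $F$. The
other is $G$ in case (ii). In case (i) it is $A$, by Lemma \ref{lem:FS} applied
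to the bounded function $a$ and the kernels $K_t(-x)$. By the Cauchy--Schwarz
inequality, $T$ also contributes $O(|B|)$. Thus $\norm{U}_{\BMO}\lesssim1$.

For general $F$, this bound holds uniformly with $\varepsilon(t)F_t$ in place of
$F_t$, where $\varepsilon$ is measurable, $|\varepsilon|\le1$, and $\varepsilon$
has compact support in $(0,\infty)$. For $h\in Z$ we have
$|\langle b,h\rangle|\le C_h\norm{b}_{\BMO}$ by \eqref{eq:JN}. Choosing the
argument of $\varepsilon$ suitably, we obtain
$\int_0^\infty|\langle K_t*(F_tG_t),h\rangle|\dd t/t<\infty$. Finally, by
\eqref{eq:JN}, the integrals over $[1/k,k]$, minus their means over the unit
ball, are bounded in $L^2((1+|x|)^{-n-1}\mathrm{d}x)$. Any weak limit point
represents the full integral in $Z'$, and it inherits the bound for the mean
oscillation on each ball.
\end{proof}

\begin{cor}\label{cor:weight}
Let $\widehat\theta\in C_c^\infty(\R^n\setminus\{0\})$, $[F]<\infty$ and
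$|G_t(x)|\le w(t)$. Then the integral below converges, and
\begin{equation}\label{eq:annular}
 \norm{\int_0^\infty\theta_t*(F_tG_t)\dt}_{\BMO_{\sigma_w}}\lesssim[F].
\end{equation}
Moreover, for every $b\in\BMO$,
\begin{equation}\label{eq:embed}
 \norm{b}_{\BMO_{\sigma_w}}\lesssim\norm{b}_{\BMO}.
\end{equation}
\end{cor}

\begin{proof}
Put $K_t=w(t)\,I\theta_t$. The Fourier transform of $t^nK_t(t\,\cdot)$ is
$\widehat\theta(\xi)\,w(t)/\sigma_w(\xi/t)$. By Lemma \ref{lem:symbol}, these
functions form a bounded subset of $C_c^\infty(\R^n\setminus\{0\})$, so $K$ is a
cancellative kernel family. Since
\[
 I\big(\theta_t*(F_tG_t)\big)=K_t*\big(F_t\,G_t/w(t)\big),
\]
case (i) of Proposition \ref{prop:key} gives \eqref{eq:annular}. For
\eqref{eq:embed}, expand $b$ by \eqref{eq:Calderon}, and apply
\eqref{eq:annular} and Lemma \ref{lem:FS} with $F_t=\theta_t*b$ and
$G_t=1\le w(t)$.
\end{proof}

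\subsection*{Proof of Theorem \ref{thm:main}}

We may assume that $|m|$, $\norm{f}_{\BMO}$ and $\norm{g}_{X_w}$ are at most $1$.
Put $F_t=m(t)Q_tf$, so that $[F]\lesssim1$ by Lemma \ref{lem:FS}. Choose
$0<\alpha<\beta$ such that $\widehat\psi$ is supported in
$\{\alpha\le|\xi|\le\beta\}$ and $\widehat\phi$ in $\{|\xi|\le\beta\}$. Take
$\widehat\chi,\widehat\Theta\in C_c^\infty(\R^n)$, with $\widehat\chi$ supported
in $\{|\xi|\le\alpha/4\}$ and equal to $1$ near the origin, and with
$\widehat\Theta=1$ on $\{|\xi|\le3\beta\}$. Set
\[
 \theta=\Theta-\chi,\qquad \eta=\phi-\chi*\phi.
\]
Then $\widehat\theta\in C_c^\infty(\R^n\setminus\{0\})$ and $\int\eta=0$.

The product $F_t\,P_tg$ has spectrum in $\{|t\xi|<3\beta\}$, so convolution with
$\Theta_t$ leaves it unchanged. The product $F_t\,(\chi_t*P_tg)$ has spectrum in
$\{|t\xi|\ge\alpha/2\}$, so convolution with $\chi_t$ annihilates it. Since
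$P_tg-\chi_t*P_tg=\eta_t*g$, we conclude that
\begin{equation}\label{eq:split}
 F_t\,P_tg=\theta_t*(F_t\,P_tg)+\chi_t*\big(F_t\,(\eta_t*g)\big).
\end{equation}
Let $\Pi_1$ and $\Pi_2$ be the integrals of the two terms on the right with
respect to $\mathrm{d}t/t$.

\smallskip\noindent\emph{Estimate for $\Pi_1$.}
We have $|P_tg|\le w(t)$. By \eqref{eq:annular}, $\Pi_1$ converges and
$\norm{\Pi_1}_{\BMO_{\sigma_w}}\lesssim1$.

\smallskip\noindent\emph{Estimate for $\Pi_2$.}
We have $[\eta_t*g]\lesssim1$ by Lemma \ref{lem:FS}. By case (ii) of Proposition
\ref{prop:key}, $\Pi_2$ converges and $\norm{\Pi_2}_{\BMO}\lesssim1$. Hence
$\norm{\Pi_2}_{\BMO_{\sigma_w}}\lesssim1$ by \eqref{eq:embed}.

\smallskip
As $\Pi(f,g)=\Pi_1+\Pi_2$, the theorem is proved. \qed

\subsection{Variable coefficients}

The next result is proved in \cite[Theorem 5.6]{RS} under the additional
hypothesis $\int_0^1w(t)\dd t<\infty$, and is stated there for $f\in\bmo$.

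\begin{thm}\label{thm:var}
Let $w$ be an admissible weight, and let $m(t,x)$ be measurable, bounded, and
Lipschitz in $x$ uniformly in $t$. For $f\in\BMO$ and $g\in X_w$, the integral
\eqref{eq:varPi} converges, and
\[
 \|\widetilde\Pi(f,g)\|_{\BMO_{\sigma_w}}\le C\norm{f}_{\BMO}\norm{g}_{X_w},
\]
where $C$ does not depend on $f$ or $g$.
\end{thm}

\begin{proof}
We keep the notation and the normalisation of $f$ and $g$ from the previous
proof. Put $M_t=\chi_t*m(t,\cdot)$ for $t<1$, and $M_t=0$ for $t\geq1$. The
family $F_t=M_t\,Q_tf$ satisfies $[F]\lesssim1$, and $F_t$ has spectrum in
$\{3\alpha/4\le|t\xi|\le\beta+\alpha/4\}$. The two statements about spectra that
gave \eqref{eq:split} therefore remain true, and the previous proof bounds
$\int_0^1F_t\,P_tg\dd t/t$ in $\BMO_{\sigma_w}$.

For the remainder, note that $|m(t,x)-M_t(x)|\lesssim t$ when $t<1$. As in
\cite[Proposition 4.1]{RS}, we write
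\[
 P_tg=P_1g+\int_t^1\zeta_s*g\,\frac{\mathrm{d}s}{s},
 \qquad\zeta=\operatorname{div}(x\phi).
\]
Since $\int\zeta=0$, Lemma \ref{lem:FS} yields $|P_tg|\lesssim1+\log(1/t)$ for
$t<1$. Thus
\[
 \int_0^1|Q_tf|\,|P_tg|\,|m(t,\cdot)-M_t|\dt
 \lesssim\int_0^1\big(1+\log(1/t)\big)\dd t=2.
\]
The remainder is a bounded function, and \eqref{eq:embed} completes the proof.
\end{proof}

\end{document}
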